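# Cramér's theorem for path signatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Cramér's decomposition theorem on the group of group-like series. If the product of two independent random series has the law of a Brownian signature, then up to a constant translation, the two factors come from cutting the Brownian path at a deterministic time. The same holds for Gaussian laws driven by arbitrary Lie polynomials, and for signatures of Lévy processes with a Gaussian part of rank at least two. The signature of fractional Brownian motion with index $H>1/4$, $H\ne 1/2$, is indecomposable. The proof rests on a four-point argument and on the uniqueness theorem of Boedihardjo, Geng, Lyons and Yang.

## §1. Definitions and main results

Fix $d\ge 2$ and $T>0$. Let $\mathbb R\langle\langle x_1,\dots,x_d\rangle\rangle$ be the algebra of power series in $d$ non-commuting variables, and write $(g|w)$ for the coefficient of a word $w$ in a series $g$. The exponentials of Lie series form a group $G$, which is Polish for coefficientwise convergence. Discarding the terms of degree $>N$ gives the free nilpotent Lie group $G^N$ of step $N$, which we equip with its left-invariant Carnot–Carathéodory distance. In particular $G^1=\mathbb R^d$. The *signature* of a smooth path $B$ in $\mathbb R^d$ is the path in $G$ defined by
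$$dS_t=S_t\sum_i x_i\,dB^i_t,\qquad S_0=1.\tag{1.1}$$

Cramér [C] proved that if a sum of two independent random vectors is Gaussian, then so is each summand. It is an old question which groups share this property. It fails on the circle. Feldman [F] settled the case of locally compact abelian groups, and Graczyk [G] proved a version for radial measures on symmetric spaces of non-compact type. For the group $G$, Chevyrev, Friz and Ravot Licheri have proposed an analogue of the neighbouring theorem of Marcinkiewicz (see [M1], [M2]). To our knowledge, Cramér's problem on $G$ has not been treated, and the main theorem of this paper solves it. We first define the processes to which it applies.

**Definition 1.1.** We consider three types of $G$-valued process $(S_t)_{0\le t\le T}$.

- *Type A (Gaussian).* Let $\ell_0,\dots,\ell_k$ be Lie polynomials and $W^1,\dots,W^k$ independent Brownian motions. Then $S$ solves the Stratonovich equation
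$$dS_t=S_t\Bigl(\ell_0\,dt+\sum_{i=1}^k\ell_i\circ dW^i_t\Bigr),\qquad S_0=1.\tag{1.2}$$
The Brownian signature is the case $k=d$, $\ell_0=0$, $\ell_i=x_i$. We call $S$ *commutative* if $\ell_0,\dots,\ell_k$ span a space of dimension $\le 1$.
- *Type B (Lévy).* $S$ solves (1.1) in the sense of Marcus, where $B$ is a Lévy process in $\mathbb R^d$ whose Gaussian covariance has rank $\ge 2$ (see [FS]). Thus a jump of $B$ contributes the signature of a straight segment. The Lévy measure is arbitrary.
- *Type C (fractional).* $B$ has $d$ independent coordinates, each a fractional Brownian motion of index $H\in(1/4,1)$. Then $S$ is the limit of the signatures of the dyadic piecewise linear approximations of $B$ (see [CQ]).

We write $\mu_t$ for the law of $S_t$. In types A and B we have $\mu_s*\mu_t=\mu_{s+t}$.

**Theorem 1.1.** *Let $S$ be of type A, B or C. Let $X$ and $Y$ be independent $G$-valued random variables such that $XY$ has law $\mu_T$. Then there exist deterministic $t\in[0,T]$ and $g\in G$ such that*
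$$(Xg,\ g^{-1}Y)\quad\text{has the same law as}\quad(S_t,\ S_t^{-1}S_T).\tag{1.3}$$
*In particular:*

*i) in types A and B, the factorizations of $\mu_T$ into two probability measures are exactly*
$$\mu_T=(\mu_t*\delta_{g^{-1}})*(\delta_g*\mu_{T-t}),\qquad t\in[0,T],\ g\in G;$$

*ii) in type C with $H\ne 1/2$, one of $X$ and $Y$ is almost surely constant.*

**Remark.** We do not assume that $X$ and $Y$ have moments, or that they are signatures of paths. The conclusion is more rigid than in $\mathbb R^d$. There, the Gaussian law with covariance $TI$ has a factor with any covariance between $0$ and $TI$, whereas only the scalar covariances come from factors on $G$. Likewise, the law of a Lévy process in $\mathbb R^d$ splits into its Gaussian part and its jump part, and it often has factors which are not infinitely divisible [LO]. Neither phenomenon occurs in type B.

We deduce theorem 1.1 from a criterion which makes no reference to Gaussian measures or to independent increments. Stating it requires two more definitions.

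**Definition 1.2.** Let $p\ge1$. A *$p$-path* is a continuous map from a compact interval to $G$ whose projection to every $G^N$ has finite $p$-variation.

The class of $p$-paths is stable under left translation, restriction, reversal and concatenation. By Lyons' extension theorem [FV, Chap. 9], the $p$-paths starting at $1$ are exactly the signature paths of weakly geometric $p$-rough paths. The uniqueness of the tree-reduced path with a given signature, proved in [HL] for $p=1$ and in [BGLY, Theorem 1.1 and §4] for all $p$, therefore reads as follows.

> **(U)** Two injective $p$-paths with the same initial point and the same final point differ by an increasing reparametrization.

**Definition 1.3.** A *timed arc* is a pair $(\gamma,\tau)$, where $\gamma:[0,1]\to G$ is an injective $p$-path and $\tau:[0,1]\to[0,T]$ is continuous, non-decreasing and onto, with $\tau^{-1}(0)=\{0\}$. We call $\tau(r)$ the *time* of the point $\gamma(r)$. The *trace* of the arc is the càdlàg path
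$$a(t)=\gamma\bigl(\max\tau^{-1}(t)\bigr),\qquad 0\le t\le T.$$
A family of timed arcs is *synchronous* if for any two members $(\gamma,\tau)$, $(\gamma',\tau')$ and any $r\le s$, $r'\le s'$,
$$\gamma(r)^{-1}\gamma(s)=\gamma'(r')^{-1}\gamma'(s')\ \Longrightarrow\ \tau(s)-\tau(r)=\tau'(s')-\tau'(r').\tag{1.4}$$
A càdlàg process $S$ in $G$ with $S_0=1$ *has a clock* if

- it is almost surely continuous at each fixed time, and
- for some $p$, there is a synchronous family such that almost every path of $S$ is the trace of a member.

For example, a process whose paths are $p$-paths starting at $1$, and which satisfies $(S_t|x_1)=t$, has a clock. This covers the time-augmented signature of any random weakly geometric $p$-rough path.

**Theorem 1.2.** *Let $S$ have a clock. If $X$ and $Y$ are independent and $XY$ has the law of $S_T$, then (1.3) holds for some $t\in[0,T]$ and $g\in G$.*

In §2 we show that the processes of definition 1.1 have clocks, apart from the commutative ones. Theorems 1.2 and 1.1 are proved in §3. In §4 we deduce an approximate version on the groups $G^N$ for large $N$. The appendix derives from Hörmander's theorem a density statement needed in §2.

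## §2. Recovering the time from an increment

This section is devoted to the following result.

**Theorem 2.1.** *Every process of type B or C, and every non-commutative process of type A, has a clock.*

For Brownian motion, closely related facts are known. Le Jan and Qian [LQ] recover the sample path from its signature, and Boedihardjo and Geng [BG] recover the elapsed time from the tail of the signature. We need one exceptional set that works for all subintervals at once, and we need the other processes as well, so we give a direct proof.

Proposition 2.2 constructs the pair $(\gamma,\tau)$, and proposition 2.3 reads off the elapsed time without using the parametrization. Propositions 2.4 and 2.5 show that $\gamma$ is injective.

An invertible linear substitution of the variables is an automorphism of $G$ which preserves $p$-paths. In type B we may therefore assume that the first two coordinates of the Gaussian part of $B$ are independent standard Brownian motions.

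In types A and C, set $\tau(r)=rT$ and $\gamma(r)=S_{rT}$. In type B, insert an interval at each jump time $t$, with summable lengths. On this interval let $\tau=t$, and let $\gamma$ run at constant speed through
$$S_{t-}\exp\Bigl(u\sum_i\Delta B^i_t\,x_i\Bigr),\qquad 0\le u\le1.\tag{2.1}$$
Then rescale the parameter to $[0,1]$. In all three cases $S_t=\gamma(\max\tau^{-1}(t))$.

**Proposition 2.2.** *There is a deterministic $p$ such that $\gamma$ is almost surely a $p$-path.*

**Proof.** In type B this holds for every $p>2$ by [FS] and [CF], and in type C it holds for every $p>1/H$ by [CQ].

In type A, let $D\ge1$ bound the degrees of the $\ell_i$. The degree $n$ part of $S_s^{-1}S_t$ is a finite linear combination of iterated Stratonovich integrals of $(t,W^1,\dots,W^k)$ over $[s,t]$, each of length at least $n/D$. Its $L^q$ norm is therefore $O(|t-s|^{n/2D})$ for every $q<\infty$. On $G^N$, the distance from $1$ to $g$ is comparable to $\max_{n\le N}|g_n|^{1/n}$, where $g_n$ is the degree $n$ part [FV, Chap. 7]. So the distance from $S_s$ to $S_t$ in $G^N$ has $L^q$ norm $O(|t-s|^{1/2D})$ for every $q$. By Kolmogorov's criterion, $S$ is almost surely $1/p$-Hölder in every $G^N$ when $p>2D$. ♦

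For a real function $y$ and $\varepsilon>0$, the *truncated variation* is
$$V_\varepsilon(y;s,t)=\sup_{s\le t_0\le\dots\le t_n\le t}\ \sum_{i=1}^n\bigl(|y(t_i)-y(t_{i-1})|-\varepsilon\bigr)_+ .$$
It is invariant under reparametrization and increases with the interval. Directly from the definition, for $s\le u\le t$ we have
$$0\le V_\varepsilon(y;s,t)-V_\varepsilon(y;s,u)-V_\varepsilon(y;u,t)\le\varepsilon,\tag{2.2}$$
and on any interval we have
$$V_{\varepsilon+\eta}(y+z)\le V_\varepsilon(y)+V_\eta(z).\tag{2.3}$$

The idea of measuring time along an unparametrized sample path goes back to [CLPT]. Limit theorems for the truncated variation are due to Łochowski and Miłoś [LM], and a subadditivity argument for fractional Brownian motion appears in [DLMP]. We include a proof of the form we use.

**Proposition 2.3.** *Let $y$ be a real fractional Brownian motion, or a real Lévy process with non-zero Gaussian part. There are deterministic positive sequences $\varepsilon_n\to0$ and $c_n\to0$ such that, almost surely,*
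$$c_nV_{\varepsilon_n}(y;s,t)\longrightarrow t-s\qquad\text{for all }0\le s\le t\le T.\tag{2.4}$$

**Proof.** First let $y$ be a fractional Brownian motion of index $H$. By (2.2), the array $V_1(y;m,n)+1$ is subadditive. It is stationary and ergodic, because the increments of $y$ are. It is also integrable. Indeed, for $q>1/H$ we have $(|a|-1)_+\le|a|^q$, so $V_1(y;0,1)$ is at most the $q$-th power of the $1/q$-Hölder norm of $y$ on $[0,1]$.

By Kingman's theorem and monotonicity, $V_1(y;0,R)/R$ converges almost surely to a constant $c$ as $R\to\infty$. The left-hand inequality in (2.2) gives $c\ge\mathbb E\,V_1(y;0,1)>0$. By self-similarity, $V_\varepsilon(y;s,t)$ has the law of $\varepsilon V_1\bigl(y;0,(t-s)\varepsilon^{-1/H}\bigr)$. Hence, as $\varepsilon\to0$,
$$\varepsilon^{1/H-1}V_\varepsilon(y;s,t)\longrightarrow c\,(t-s)\quad\text{in probability.}\tag{2.5}$$

Now let $y$ be a Lévy process. After scaling, $y=W+z$, where $W$ is a standard Brownian motion and $z$ has no Gaussian part. We claim that $\varepsilon V_\varepsilon(z;0,T)\to0$ in probability.

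Given $v>0$, write $z=z'+M$, where $z'$ has finite variation on $[0,T]$ and $M$ is a martingale of compensated small jumps with $\mathbb E M_T^2\le v$. Set $\theta_0=0$ and
$$\theta_{j+1}=\inf\{t>\theta_j:\ |M_t-M_{\theta_j}|\ge\varepsilon/2\}.$$
The step function equal to $M_{\theta_j}$ on $[\theta_j,\theta_{j+1})$ stays within $\varepsilon/2$ of $M$, so its total variation bounds $V_\varepsilon(M)$. Its jumps have size at least $\varepsilon/2$. Thus
$$\varepsilon V_\varepsilon(M;0,T)\le2\sum_j\bigl(M_{\theta_{j+1}\wedge T}-M_{\theta_j\wedge T}\bigr)^2,$$
and the right-hand side has expectation at most $2v$. Since $V_\varepsilon(z)$ exceeds $V_\varepsilon(M)$ by at most the total variation of $z'$, and $v$ is arbitrary, the claim follows.

For $0<\kappa<1$, (2.3) gives
$$V_{(1+\kappa)\varepsilon}(W)-V_{\kappa\varepsilon}(z)\le V_\varepsilon(y)\le V_{(1-\kappa)\varepsilon}(W)+V_{\kappa\varepsilon}(z).$$
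Multiply by $\varepsilon$, let $\varepsilon\to0$, and then let $\kappa\to0$. We find that $y$ satisfies (2.5) with $H=1/2$.

In both cases, choose $\varepsilon_n\to0$ along which (2.5) holds almost surely for all $s,t$ that are rational multiples of $T$. Set $c_n=\varepsilon_n^{1/H-1}/c$. Monotonicity in the interval then gives (2.4) for all $s,t$. ♦

The next two proofs adapt the classical dimension argument against double points. A continuous path of finite $p$-variation can be reparametrized to be $1/p$-Hölder. Hence, if a point of a Euclidean space depends smoothly on one point of each of two such paths, it ranges over a set of Hausdorff dimension at most $2p$.

**Proposition 2.4.** *In types B and C, $\gamma$ is almost surely injective.*

**Proof.** Write $B^2=W+\tilde B$, where $W$ is independent of $\mathcal A_0=\sigma(B^1,\tilde B)$. In type B, $W$ is the Brownian part of $B^2$. In type C, $W=B^2$ and $\tilde B=0$. Fix an integer $n>2p$, and define $Z:G\to\mathbb R^n$ by
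$$Z_j(g)=j!\,(g\,|\,x_1^jx_2),\qquad 1\le j\le n.$$
Since $(S_t|x_1^j)=(B^1_t)^j/j!$, we have
$$Z_j(S_t)=\int_0^t(B^1)^j\,dW+R_j(t),\tag{2.6}$$
where $R_j$ is $\mathcal A_0$-measurable. In type C, $R_j=0$ and the integral is the limit of the integrals along the dyadic approximations. In type B, the integral is an Itô integral, with no correction term because $[B^1,W]=0$, and $R_j$ is the Marcus integral against $\tilde B$. In both cases the integral is a limit in probability of expressions which are linear in $W$, with $\mathcal A_0$-measurable coefficients. When $W$ is replaced by a smooth function $h$, these expressions converge to $\int_0^t(B^1_s)^jh'(s)\,ds$.

Fix rational numbers $0<b<c<T$. The functions of $C_c^\infty(b,c)$ belong to the Cameron–Martin space of $W$. Choose an orthonormal sequence $h_1,h_2,\dots$ among them whose span is dense in $C_c^\infty(b,c)$ for the $C^1$ norm. For each $m$ we can write
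$$W=W'+\sum_{i=1}^m\xi_ih_i,$$
where $\xi$ is a standard Gaussian vector independent of the completed $\sigma$-field $\mathcal A$ generated by $\mathcal A_0$ and $W'$. Substituting this in the approximations to (2.6) gives
$$Z_j(S_t)=Z'_j(t)+\sum_{i=1}^m\xi_i\int_0^t(B^1_s)^jh_i'(s)\,ds,\tag{2.7}$$
where $Z'$ is an $\mathcal A$-measurable càdlàg process. Along a segment (2.1), the difference between $Z$ and $Z(S_{t-})$ is $\mathcal A_0$-measurable.

Let $P_m$ be the $n\times m$ matrix with entries $\int_b^c(B_s^1)^jh_i'(s)\,ds$. By (2.7), there are $\mathcal A$-measurable compact sets $E_1,E_2\subset\mathbb R^n$ such that

- $Z$ maps the part of $\gamma$ with times in $[0,b]$ onto $E_1$;
- $Z$ maps the part of $\gamma$ with times in $[c,T]$ onto $E_2+P_m\xi$.

If these two parts of $\gamma$ meet, then $P_m\xi\in E_1-E_2$. This set has Hausdorff dimension at most $2p<n$, so it is Lebesgue-null. When $P_m$ has rank $n$, the vector $P_m\xi$ has a density conditionally on $\mathcal A$. So the probability that $P_m$ has rank $n$ and the two parts meet is zero.

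Almost surely, $P_m$ has rank $n$ for large $m$. Otherwise some non-constant polynomial $Q$ satisfies $\int_b^cQ(B^1_s)h_i'(s)\,ds=0$ for all $i$. Then $Q(B^1)$ is constant on $(b,c)$, so $B^1$ takes finitely many values there. Being càdlàg, it then has finite variation on $[b,c]$, which contradicts (2.4).

Thus, almost surely, the two parts are disjoint for all rational $b<c$. Points of $\gamma$ with different times are therefore distinct. Two different parameters with the same time belong to a single segment (2.1), and that segment is injective. ♦

**Proposition 2.5.** *If $S$ is of type A and is not commutative, then $\gamma$ is almost surely injective.*

**Proof.** There are indices $i\ge1$ and $j\ge0$ such that $\ell_i$ and $\ell_j$ are linearly independent. By the Shirshov–Witt theorem [R, Chap. 2], they freely generate a free Lie algebra. So the elements $\mathrm{ad}(\ell_j)^r\ell_i$, $r\ge0$, are linearly independent.

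In the Lie algebra generated by $\ell_0,\dots,\ell_k$, consider the ideal generated by $\ell_1,\dots,\ell_k$. We have just seen that it is infinite-dimensional. Choose $N$ so that its image $\mathfrak n$ in the Lie algebra of $G^N$ has dimension $>2p$, and work in $G^N$.

Fix rational numbers $0<b<c<T$. If $S_s=S_t$ with $s\le b$ and $t\ge c$, then $S_b^{-1}S_c$ belongs to
$$E=\bigl\{(S_b^{-1}S_s)(S_t^{-1}S_c)\ :\ 0\le s\le b,\ c\le t\le T\bigr\}.$$
The compact set $E$ is independent of $S_b^{-1}S_c$. In exponential coordinates, it has Hausdorff dimension at most $2p$. By proposition A.2, the law of $S_b^{-1}S_c$ has a density on a submanifold of dimension $\dim\mathfrak n>2p$. Hence $S_b^{-1}S_c\notin E$ almost surely. Taking all rational $b<c$ proves the result. ♦

**Proof of theorem 2.1.** Continuity at fixed times is clear. By propositions 2.2, 2.4 and 2.5, $(\gamma,\tau)$ is almost surely a timed arc with trace $S$. It remains to prove (1.4).

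In types B and C, let $n=1$ and $w=x_1$. In type A, let $n$ be the lowest degree of a term in $\ell_0,\dots,\ell_k$, and let $w$ be a word of length $n$ which occurs in one of them. The arc $\gamma$ lies in the subgroup of series with no terms of degrees $1,\dots,n-1$. On this subgroup, $g\mapsto(g|w)$ is a homomorphism to $\mathbb R$.

The process $y_t=(S_t|w)$ equals $B^1_t$ in types B and C. In type A it equals
$$(\ell_0|w)\,t+\sum_{i\ge1}(\ell_i|w)\,W^i_t.$$
If the last sum is zero, then $y_t$ is a non-zero multiple of $t$, and (1.4) is immediate. In every other case proposition 2.3 applies to $y$.

The function $\hat y(r)=(\gamma(r)|w)$ is $y$ with its jumps filled in linearly. Filling in jumps does not change the truncated variation. Indeed, the defining sum is convex in the positions of the partition points lying in one inserted interval, so these points can be moved to its ends, where the values are $y_{t-}$ and $y_t$.

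Let $r\le r'$ have times $s$ and $t$. Then $V_\varepsilon(\hat y;r,r')$ is at most $V_\varepsilon(y;s',t)$ for any $s'<s$ (or for $s'=0$ if $s=0$). It is at least $V_\varepsilon(y;s,t')$ whenever $s\le t'<t$. So (2.4) gives, almost surely,
$$\tau(r')-\tau(r)=\lim_{m\to\infty}c_mV_{\varepsilon_m}(\hat y;r,r')\qquad\text{for all }r\le r'.\tag{2.8}$$

Take the family of those timed arcs $(\gamma,\tau)$ arising from sample paths for which (2.8) holds. Suppose that two of its members have equal increments, as in (1.4). If this increment is $1$, both sub-arcs reduce to points by injectivity. Otherwise, translate both sub-arcs so that they start at $1$. By (U) they differ by a reparametrization. So the corresponding functions $\hat y$ have the same truncated variations, and by (2.8) the elapsed times are equal. ♦

## §3. Proofs of theorems 1.2 and 1.1

Let $\mathcal F$ be a synchronous family. Adding all left translates of its members preserves (1.4), so we assume that $\mathcal F$ is stable under left translation. The proof of theorem 1.2 depends on two deterministic lemmas.

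**Lemma 3.1.** *Let $\alpha,\beta\in\mathcal F$ have traces $a,b$.*

*i) Suppose that $\alpha$ and $\beta$ have the same initial point. Then their common points form an initial sub-arc of each, and have the same times on both. If $\sigma(\alpha,\beta)$ is the time of the last common point, then $a(t)=b(t)$ for $t<\sigma(\alpha,\beta)$, and $a(t)\ne b(t)$ for $t>\sigma(\alpha,\beta)$.*

*ii) Suppose that $\alpha$ and $\beta$ have the same final point. Then their common points form a final sub-arc of each, and have the same times on both. If $\rho(\alpha,\beta)$ is the time of the first common point, then $a(t)=b(t)$ for $t\ge\rho(\alpha,\beta)$, and $a(t)\ne b(t)$ for $t<\rho(\alpha,\beta)$.*

*The common sub-arc may be a single point.*

**Proof.** i) Let $m$ be a common point. Applying (1.4) to the increment from the initial point to $m$ shows that $m$ has the same time on both arcs. By (U), the two sub-arcs ending at $m$ consist of the same points in the same order. The set of common points is compact, so it is an initial sub-arc.

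If $t<\sigma(\alpha,\beta)$, all the points of time $t$ on either arc lie in this sub-arc, so $a(t)=b(t)$. If $t>\sigma(\alpha,\beta)$, the point $a(t)$ lies outside it.

ii) Argue in the same way with the increment from $m$ to the final point. For $t\ge\rho(\alpha,\beta)$, the last point of time $t$ on either arc lies in the common sub-arc, so $a(t)=b(t)$. ♦

In particular, $\sigma$ and $\rho$ can be computed by comparing the traces at rational times. They are therefore measurable functions of the traces, and we also write $\sigma(a,b)$ and $\rho(a,b)$.

**Lemma 3.2.** *Let $u_1,u_2,v_1,v_2\in G$, and for $i,j\in\{1,2\}$ let $\alpha_{ij}\in\mathcal F$ run from $u_i$ to $v_j$. Then*
$$\rho(\alpha_{11},\alpha_{21})=\rho(\alpha_{12},\alpha_{22})\ \le\ \sigma(\alpha_{11},\alpha_{12})=\sigma(\alpha_{21},\alpha_{22}).\tag{3.1}$$

**Proof.** Let $m_j$ be the first common point of $\alpha_{1j}$ and $\alpha_{2j}$, and let $\rho_j$ be its time. Let $I_j$ be the path which follows $\alpha_{1j}$ from $u_1$ to $m_j$, and then follows $\alpha_{2j}$ backwards from $m_j$ to $u_2$.

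If $u_1=u_2$, both $I_1$ and $I_2$ reduce to this point. Otherwise, by lemma 3.1 ii), both are injective $p$-paths from $u_1$ to $u_2$, and (U) applies. In either case $I_1$ and $I_2$ have the same image.

So $m_2$ lies on $I_1$. This means that for some $i$, it lies on $\alpha_{i1}$ no later than $m_1$. It also lies on $\alpha_{i2}$, with time $\rho_2$. The arcs $\alpha_{i1}$ and $\alpha_{i2}$ have the same initial point, so by lemma 3.1 i), the time of $m_2$ on $\alpha_{i1}$ is $\rho_2$ too. Hence
$$\rho_2\le\rho_1\qquad\text{and}\qquad\rho_2\le\sigma(\alpha_{i1},\alpha_{i2}).\tag{3.2}$$
Exchanging $v_1$ and $v_2$ gives $\rho_1=\rho_2$.

Now let $n_i$ be the last common point of $\alpha_{i1}$ and $\alpha_{i2}$, and let $\sigma_i$ be its time. In the same way, the path from $v_1$ to $v_2$ through $n_1$ has the same image as the one through $n_2$. So for some $j$, the point $n_2$ lies on $\alpha_{1j}$ no earlier than $n_1$. By lemma 3.1 ii), its time there is $\sigma_2$. Thus $\sigma_2\ge\sigma_1$, and by symmetry $\sigma_1=\sigma_2$. Together with (3.2), this gives (3.1). ♦

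**Proof of theorem 1.2.** Disintegrate the law of $S$ with respect to $S_T$. Since the space of càdlàg paths in $G$ is standard Borel, the resulting kernel can be realized by a measurable map $F$ from $G\times[0,1]$ to that space [K, Lemma 3.22]. Thus, if $Z$ has the law of $S_T$ and $U$ is an independent uniform variable, then $F(Z,U)$ has the law of $S$ and almost surely ends at $Z$.

Take copies $X_1,X_2,X_3$ of $X$, copies $Y_1,Y_2,Y_3$ of $Y$, and uniform variables $U_{ij}$, all independent. For $1\le i,j\le3$, set
$$S^{ij}=F(X_iY_j,U_{ij}),\qquad a_{ij}(t)=X_i^{-1}S^{ij}_t.$$
Each $S^{ij}$ has the law of $S$. So, almost surely, $a_{ij}$ is the trace of a member of $\mathcal F$ which runs from $X_i^{-1}$ to $Y_j$. Applying lemma 3.2 three times, we obtain almost surely
$$\rho(a_{13},a_{23})=\rho(a_{11},a_{21})\ \le\ \sigma(a_{21},a_{22})=\sigma(a_{31},a_{32}).\tag{3.3}$$

The first term of (3.3) is a function of $X_1,X_2,Y_3,U_{13},U_{23}$. The last is a function of $X_3,Y_1,Y_2,U_{31},U_{32}$. These two terms are independent and almost surely ordered. Hence the essential supremum $t$ of the first is at most the essential infimum of the last. For this deterministic $t$, we have almost surely
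$$\rho(a_{11},a_{21})\le t\le\sigma(a_{21},a_{22}).$$

By lemma 3.1 ii), $a_{11}(t)=a_{21}(t)$. By lemma 3.1 i), $a_{21}$ and $a_{22}$ agree on $[0,t)$. They also agree at $0$, and they are almost surely continuous at the fixed time $t$, so $a_{21}(t)=a_{22}(t)$. Thus
$$a_{11}(t)=a_{22}(t)\quad\text{almost surely.}$$
The two sides are independent, so they are almost surely equal to a constant $g\in G$. This says that $X_1g=S^{11}_t$. Since $S^{11}_T=X_1Y_1$, it follows that $g^{-1}Y_1=(S^{11}_t)^{-1}S^{11}_T$, which proves (1.3). ♦

**Proof of theorem 1.1.** Unless $S$ is commutative of type A, (1.3) follows from theorems 2.1 and 1.2.

In the commutative case, $S$ has the law of $\exp\bigl((mt+vW_t)\ell\bigr)$, for a non-zero Lie polynomial $\ell$, constants $m,v$ and a Brownian motion $W$. Let $L=\exp(\mathbb R\ell)$. Since $XY\in L$ almost surely, Fubini's theorem gives an element $h\in G$ such that $Xh\in L$ almost surely. Then $h^{-1}Y=(Xh)^{-1}XY\in L$ as well.

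Write $Xh=\exp(\xi\ell)$ and $h^{-1}Y=\exp(\eta\ell)$. The real variables $\xi,\eta$ are independent, and their sum is Gaussian with mean $mT$ and variance $v^2T$. By Cramér's theorem on $\mathbb R$, both are Gaussian, possibly degenerate. Their variances are $v^2t$ and $v^2(T-t)$ for some $t\in[0,T]$. So (1.3) holds with $g=h\exp\bigl((mt-\mathbb E\xi)\ell\bigr)$.

Assertion i) follows from (1.3) and the identity $\mu_t*\mu_{T-t}=\mu_T$.

For ii), (1.3) shows that $S_t$ and $S_t^{-1}S_T$ are independent. Their coefficients of $x_1$ are $B^1_t$ and $B^1_T-B^1_t$, whose covariance is
$$\tfrac12\bigl(T^{2H}-t^{2H}-(T-t)^{2H}\bigr).$$
For $H\ne1/2$, this vanishes only when $t=0$ or $t=T$. Then $X$ or $Y$ is constant. ♦

## §4. The nilpotent version

In this section $S$ is of type A or B. As noted in §1, the analogue of theorem 1.1 i) is false on $G^1$. We show that it becomes approximately true on $G^N$ as $N$ grows. This follows from a stability statement, whose proof uses the shift-compactness argument of [P, Chap. III].

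**Theorem 4.1.** *Let $\nu_n,\lambda_n$ be probability measures on $G$ such that $\nu_n*\lambda_n\to\mu_T$ weakly. Then there exist $g_n\in G$ and $t\in[0,T]$ such that, along a subsequence,*
$$\nu_n*\delta_{g_n}\to\mu_t\qquad\text{and}\qquad\delta_{g_n^{-1}}*\lambda_n\to\mu_{T-t}.$$

**Proof.** Let $X_n,Y_n$ be independent with laws $\nu_n,\lambda_n$. By Prokhorov's theorem, there are compact sets $K_j$, $j\ge1$, with $\mathbb P(X_nY_n\notin K_j)\le8^{-j}$ for all $n$. By Markov's inequality, the set of $h$ with $\mathbb P(X_nh\notin K_j)>2^{-j}$ has $\lambda_n$-measure at most $4^{-j}$.

Since $\sum_{j\ge1}4^{-j}<1$, we can choose $h_n$ outside all these sets. The variables $X_nh_n$ are then tight, and hence so are the variables $h_n^{-1}Y_n=(X_nh_n)^{-1}X_nY_n$.

Along a subsequence, their laws converge to two measures whose convolution is $\mu_T$. By theorem 1.1, these limits are $\mu_t*\delta_{g^{-1}}$ and $\delta_g*\mu_{T-t}$ for some $t$ and $g$. Take $g_n=h_ng$. ♦

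We use a superscript $M$ for the projection of a measure to $G^M$.

**Corollary 4.2.** *Fix $M\ge1$, $\varepsilon>0$, and a metric for weak convergence of probability measures on $G^M$. For all sufficiently large $N$, the following holds. Whenever $\nu*\lambda=\mu_T^N$ on $G^N$, there exist $t\in[0,T]$ and $g\in G^M$ such that $\nu^M*\delta_g$ is within $\varepsilon$ of $\mu_t^M$, and $\delta_{g^{-1}}*\lambda^M$ is within $\varepsilon$ of $\mu^M_{T-t}$.*

**Proof.** Suppose that there are counterexamples $(\nu_n,\lambda_n)$ on $G^{N_n}$, with $N_n\to\infty$. Lift them to $G$ by the continuous section which sends the truncated exponential of a Lie polynomial of degree $\le N_n$ to its full exponential.

The convolution of the lifts has the same projection to $G^{N_n}$ as $\mu_T$. In exponential coordinates $G$ is a countable product of lines, so these convolutions converge weakly to $\mu_T$. Applying theorem 4.1 and projecting to $G^M$ gives a contradiction. ♦

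## Appendix: Densities of Gaussian laws

We use Hörmander's theorem in the following form.

**Theorem A.1.** [H] *Let $V_0,\dots,V_k$ be smooth real vector fields on a manifold. Suppose that, together with their iterated brackets, they span every tangent space. Then every distribution annihilated by $V_0+\frac12\sum_{i\ge1}V_i^2$ on an open set is smooth on that set.*

**Proposition A.2.** *Let $S$ solve (1.2) in $G^N$. In the Lie algebra generated by the truncations of $\ell_0,\dots,\ell_k$, let $\mathfrak n$ be the ideal generated by $\ell_1,\dots,\ell_k$. Then for each $t>0$, the law of $S_t$ has a density on the submanifold $\exp(\mathfrak n)\exp(t\ell_0)$.*

**Proof.** In the Lie algebra of $G^N\times\mathbb R$, set $V_0=(\ell_0,1)$ and $V_i=(\ell_i,0)$ for $i\ge1$. These elements generate $\mathfrak n\oplus\mathbb RV_0$. The corresponding subgroup is
$$\Gamma=\bigl\{\bigl(n\exp(t\ell_0),\,t\bigr)\ :\ n\in\exp(\mathfrak n),\ t\in\mathbb R\bigr\},$$
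and $(n,t)$ are global coordinates on it. Regard the $V_i$ as left-invariant vector fields on $\Gamma$. Then $(S_t,t)_{t\ge0}$ is the diffusion on $\Gamma$ with generator $\mathcal L=V_0+\frac12\sum_{i\ge1}V_i^2$.

Its occupation measure
$$\kappa(\varphi)=\int_0^\infty\mathbb E\,\varphi(S_t,t)\,dt$$
is finite on compact sets. By Itô's formula, $\kappa(\mathcal L\varphi)=0$ for every test function $\varphi$ supported in $\{t>0\}$.

The group $\Gamma$ is nilpotent, hence unimodular. So the adjoint of $\mathcal L$ for Haar measure is $-V_0+\frac12\sum_{i\ge1}V_i^2$. By theorem A.1, we have $\kappa=f(n,t)\,dn\,dt$ on $\{t>0\}$, with $f$ smooth.

For a test function $\psi$ on $\exp(\mathfrak n)$, it follows that
$$\mathbb E\,\psi\bigl(S_t\exp(-t\ell_0)\bigr)=\int\psi(n)f(n,t)\,dn$$
for almost every $t>0$. Both sides are continuous in $t$, so the equality holds for every $t>0$. ♦
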